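\documentclass{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,hypertexnames=false]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Park}{\mathrm{Park}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\LL}{\mathrm{LL}}
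\newcommand{\ex}{\operatorname{ex}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ii}{\mathrm i}
\newcommand{\bw}{\mathbf w}

\begin{document}

\begin{center}
{\bfseries\Large \textsc{Catalan} numbers, cyclic sieving and parking spaces\\ for affine \textsc{Coxeter} groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The noncrossing partitions of a finite \textsc{Coxeter} group are counted by a product over the degrees of the group. We prove that the same product formula holds for every irreducible affine \textsc{Coxeter} group and every \textsc{Coxeter} element $c$, once noncrossing partitions are taken up to translation along the axis of $c$. The degrees are replaced by scalar products of fundamental weights. The formula holds for multichains of any length, and its $q$-analogue exhibits cyclic sieving for both classical rotations. We also describe the affine noncrossing parking space and deduce the number of rotation orbits of each parabolic type, in terms of volumes of projections of one polytope. The proofs rest on an affine version of \textsc{Bessis}'s trivialization theorem, which identifies factorizations of $c$ with points in the orbit space of an extended affine \textsc{Weyl} group.
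\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\paragraph*{Context} Let $c$ be a \textsc{Coxeter} element of a \textsc{Coxeter} group $W$. Denote by $\NC^{(m)}(W,c)$ the set of factorizations $c=w_0w_1\cdots w_m$ that are additive for the reflection length. For $m=1$ these are the $c$-noncrossing partitions, and in general they are the multichains of $m$ noncrossing partitions. If $W$ is finite and irreducible, with degrees $d_j$ and \textsc{Coxeter} number $h$, their number is $\prod_j(mh+d_j)/d_j$ \cite{Arm09}. \textsc{Coxeter}--\textsc{Catalan} combinatorics grew out of this formula and its refinements, such as cyclic sieving \cite{BR11,KM13} and parking spaces \cite{ARR15,Rho14}.

In affine type, noncrossing partitions are central to the study of \textsc{Artin} groups \cite{MS17,PS21}, and several of their finite-type companions have been found. Most recently, \textsc{Abou Yassin} \cite{AY26} put them in bijection, in type $\widetilde A$, with $c$-sortable biclosed sets and with cyclic arc diagrams. All these sets are infinite, and the affine theory has lacked the number that should count them.

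Some special counts are known. For the annulus, which underlies type $\widetilde A$, there are product formulas \cite{MN04,GNO11} and cyclic sieving results \cite{Kim13} for closely related objects. The type $\widetilde E_8$ interval has been enumerated by computer \cite{McC18}. The closest earlier result covering several types concerns maximal chains only. \textsc{Otani}, \textsc{Shiraishi} and \textsc{Takahashi} \cite{OST23} count the full exceptional collections of an extended \textsc{Dynkin} quiver up to spherical twists, and find the degree of a \textsc{Lyashko}--\textsc{Looijenga} map. In type $\widetilde A$ this goes back to \textsc{Arnold} \cite{Arn96}.

\paragraph*{Outline of the paper} From now on, $W=Q^\vee\rtimes W_0$ is the affine \textsc{Weyl} group of an irreducible root system of rank $r$ in a Euclidean space $V$, whose long roots have squared length $2$. The isometry $c$ translates a unique line, its axis. Let $\omega$ be the shortest coweight pointing in the direction of this translation. For a suitable choice of simple roots, it is one of the fundamental weights $\omega_1,\dots,\omega_r$. We set
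\[
h=(\omega,\omega),\qquad d_0=1,\qquad d_j=(\omega_j,\omega)\quad(1\le j\le r).
\]
The translation $t_\omega$ normalizes $W$ and commutes with $c$. Conjugation by $t_\omega$, denoted $\tau$, therefore acts on $\NC^{(m)}(W,c)$. In type $\widetilde A$ it is the \textsc{Dehn} twist of the annulus.

\begin{restatable}[Affine \textsc{Fuss}--\textsc{Catalan} numbers]{mainthm}{thmcatalan}\label{thm:A}
For all $m\ge1$, the number of $\tau$-orbits in $\NC^{(m)}(W,c)$ is
\[
\Cat^{(m)}(W,c)=\prod_{j=0}^{r}\frac{mh+d_j}{d_j}.
\]
More precisely, let $H=\prod_{j=1}^r(mh+d_j)/d_j$. Exactly $H$ factorizations have a factor of infinite order, and they are fixed by $\tau$. The other factorizations form $mhH$ orbits under $\tau$, and $mH$ orbits under conjugation by $c$.
\end{restatable}

Table \ref{tab} lists the values for $m=1$. Next, let $N$ be the least common denominator of the $d_j$, and put $\bar d_j=Nd_j$ and $\bar h=Nh$. With $v=cw_mc^{-1}$, the two rotations of the finite theory are
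\[
\psi(w_0,\dots,w_m)=(v,w_0,\dots,w_{m-1}),\qquad
\varphi(w_0,\dots,w_m)=(vw_0v^{-1},v,w_1,\dots,w_{m-1}).
\]
For $m=1$, they are a \textsc{Kreweras} complementation and conjugation by $c$.

\begin{restatable}[Cyclic sieving]{mainthm}{thmsieving}\label{thm:B}
The product
\[
\Cat^{(m)}(q)=\prod_{j=0}^r\frac{1-q^{m\bar h+\bar d_j}}{1-q^{\bar d_j}}
\]
is a polynomial with nonnegative integer coefficients. For all $b\in\ZZ$, the number of fixed points of $\psi^b$ on $\NC^{(m)}(W,c)/\tau$ is its value at $q=e^{2\pi\ii b/((m+1)\bar h)}$. The number of fixed points of $\varphi^b$ is its value at $q=e^{2\pi\ii b/(m\bar h)}$.
\end{restatable}

The third result takes parabolic types into account. It involves the $W$-set $\Park^{(m)}$ of noncrossing parking functions (Definition \ref{def:park}), on which $\varphi$ also acts, and the polytope
\[
\Pi=\{\lambda\in V \mid (w\lambda,\omega)\le h\text{ for all }w\in W_0\}.
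\]
For a flat $X$ of the reflection arrangement, let $W_X$ be its pointwise stabilizer and $Q_X$ the lattice of elements of $Q^\vee$ parallel to $X$. Let $\Pi_X$ be the orthogonal projection of $\Pi$ to the direction of $X$. Its volume is normalized so that a unimodular simplex of the lattice dual to $Q_X$ has volume $1$.

\begin{restatable}[Affine parking spaces]{mainthm}{thmparking}\label{thm:C}
There is a $W$-invariant vector field on $V_\CC$, with trigonometric polynomial coefficients, whose zeros are simple and form a $W$-set isomorphic to $\Park^{(m)}/\varphi$. For every flat $X$, the elements of $\Park^{(m)}/\varphi$ fixed by $W_X$ form exactly $m^{\dim X}\vol(\Pi_X)$ orbits under $Q_X$. In particular, the number of $Q^\vee$-orbits in $\Park^{(m)}/\varphi$ is $|W_0|\prod_{j=1}^r mh/d_j$.
\end{restatable}

Section \ref{sec:back} collects the results we quote. Section \ref{sec:LL} studies a \textsc{Lyashko}--\textsc{Looijenga} map on a weighted affine space $M$ with weights $d_0,\dots,d_r$. In Section \ref{sec:triv} we show that its fibres are sets of factorizations of $c$ modulo $\tau$ (Theorem \ref{thm:triv}). In Section \ref{sec:count} we realize unions of fibres as the simple zeros of a polynomial vector field, and Theorems \ref{thm:A} and \ref{thm:B} follow from \textsc{B\'ezout}'s theorem. Section \ref{sec:park} proves Theorem \ref{thm:C}.

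Several ingredients come from earlier work. The space $M$, its weights and its bilinear form are due to \textsc{Dubrovin} and \textsc{Zhang} \cite{DZ98}; we reprove the few properties that we need. The labelling of points by monodromy and the matrix $U$ are modelled on the finite case \cite{Loo74,Bes15}. Our vector fields are polynomials in the \textsc{Euler} field of a \textsc{Frobenius} manifold, whose powers were studied in \cite{HM99}. Counting by deforming a homogeneous system of parameters is the approach proposed in \cite{ARR15}. In finite type, \textsc{Gordon} and \textsc{Ripoll} suggested connecting it with the \textsc{Lyashko}--\textsc{Looijenga} map, as reported in \cite{Dou}.

\section{Background}\label{sec:back}

\paragraph{Affine \textsc{Coxeter} groups} Let $\Phi\subset V$ be the root system, with simple roots $\alpha_1,\dots,\alpha_r$, highest root $\widetilde\alpha$, coroot lattice $Q^\vee$ and weight lattice $P$. The group $W$ has $n=r+1$ simple reflections, namely $s_1,\dots,s_r\in W_0$ and $s_0=t_{\widetilde\alpha}s_{\widetilde\alpha}$. We write $R$ for its set of reflections and $l_R$ for the reflection length. We have $l_R(c)=n$, and $l_R(w)=\operatorname{codim}V^w$ when $w$ has finite order. The stabilizer of a point of $V_\CC$ is the finite reflection group $W_X$, where $X$ is the smallest flat whose complexification contains the point.

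\paragraph{\textsc{Coxeter} elements} We use the following normal form, which goes back to \textsc{Steinberg} \cite{Ste85}.

\begin{lemma}\label{lem:normal}
Up to conjugacy, $c=t_{\alpha_k}c_L$, where $\alpha_k$ is a long simple root and $c_L$ is a \textsc{Coxeter} element of $W_L=\langle s_j\mid 1\le j\le r,\ j\ne k\rangle$. Removing $k$ from the diagram of $\Phi$ leaves chains of type $A$, each attached to $k$ at one of its ends.
\end{lemma}

\begin{proof}
After a cyclic shift, $c=s_0c'$ with $c'=s_{i_1}\cdots s_{i_r}$ a \textsc{Coxeter} element of $W_0$. Every $\langle c'\rangle$-orbit in $\Phi$ contains a root $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ \cite[VI, \S1.11]{Bou68}. So $\widetilde\alpha=u\alpha_k$ with $k=i_j$ and $u=c'^as_{i_1}\cdots s_{i_{j-1}}$ for some $a$ and $j$. Then $u^{-1}c'u=s_kc_L$ and $u^{-1}cu=t_{\alpha_k}c_L$.

The roots orthogonal to the axis are now those of the root system $\Phi_L$ of $W_L$. In type $\widetilde A$ there is nothing more to prove. In the other types, this ``horizontal'' root system is known to be $\bigsqcup_iA_{p_i-1}$, with the $p_i$ of Table \ref{tab} \cite{McC15,MS17}. The only long node with this complement is the trivalent node or the long end of the multiple edge.
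\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Type & $(p_i)$ & $h$ & $\Cat^{(1)}(W,c)$\\ \hline
$\widetilde A_{p+q-1}$ & $p,q$ & $pq/(p+q)$ & $\frac{p+q+pq}{2(p+q)}\binom{2p}{p}\binom{2q}{q}$\\
$\widetilde B_r$ & $2,r-1$ & $r-1$ & $3r\binom{2r-2}{r-1}$\\
$\widetilde C_r$ & $r$ & $r/2$ & $\frac{r+2}{2}\binom{2r}{r}$\\
$\widetilde D_r$ & $2,2,r-2$ & $r-2$ & $9(r-1)\binom{2r-4}{r-2}$\\
$\widetilde E_6$ & $2,3,3$ & $6$ & $4200$\\
$\widetilde E_7$ & $2,3,4$ & $12$ & $27300$\\
$\widetilde E_8$ & $2,3,5$ & $30$ & $234360$\\
$\widetilde F_4$ & $2,3$ & $6$ & $420$\\
$\widetilde G_2$ & $2$ & $2$ & $18$\\ \hline
\end{tabular}
\caption{Affine \textsc{Catalan} numbers. In type $\widetilde A$, the pair $(p,q)$ depends on $c$.}\label{tab}
\end{table}

We fix $c$ in this form, so that $\omega=\omega_k$ and $(\alpha_j,\omega)=\delta_{jk}$. Number the nodes of the $i$-th chain $(i,1),\dots,(i,p_i-1)$, starting from its free end. Put $(i,p_i)=k$ and $\omega_{(i,0)}=0$. Since $\alpha_k$ is long,
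\begin{equation}\label{eq:arm}
\alpha_{(i,a)}=2\omega_{(i,a)}-\omega_{(i,a-1)}-\omega_{(i,a+1)}\qquad(0<a<p_i).
\end{equation}
Pairing with $\omega$ gives
\begin{equation}\label{eq:deg}
d_{(i,a)}=\frac{ah}{p_i},\qquad d_k=h,\qquad 2(d_1+\dots+d_r)=nh .
\end{equation}
Let $x^0$ be the point of the axis that lies in $\omega^\perp$. For $x'\in\omega^\perp$ we have
\begin{equation}\label{eq:axis}
c(x^0+x'+\zeta\omega)=x^0+c_Lx'+(\zeta+1/h)\,\omega .
\end{equation}
Each $p_i$ divides $\bar h$ by \eqref{eq:deg}, so $c^{\bar h}=t_{N\omega}$.

\paragraph{Factorizations} Let $\Ell^{(m)}\subset\NC^{(m)}(W,c)$ be the set of factorizations whose factors all have finite order.

\begin{lemma}\label{lem:free}
No nontrivial power of $\tau$, or of conjugation by $c$, fixes an element of $\Ell^{(m)}$.
\end{lemma}

\begin{proof}
Since $c^{\bar h}=t_{N\omega}$, it suffices to treat $\tau$. An element commuting with a nonzero multiple of $\omega$ changes the function $x\mapsto(x,\omega)$ by a constant. This constant is $0$ for an element of finite order, whereas it is $1$ for $c$.
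\end{proof}

Let $\Red(w)$ be the set of factorizations of $w$ into $l_R(w)$ reflections. The braid group acts on it by \textsc{Hurwitz} moves. We use the following fact.
\begin{itemize}
\item[(H)] If $w$ is a $c$-noncrossing partition, the \textsc{Hurwitz} action on $\Red(w)$ is transitive.
\end{itemize}
For \textsc{Coxeter} elements this is \cite[Theorem 1.4]{IS10}. The general case follows because $w$ is a \textsc{Coxeter} element of a reflection subgroup containing all the reflections below it; see \cite[\S3]{PS21} and \cite{HK16}.

\paragraph{The finite case} Let $I_1,\dots,I_r$ be basic invariants of $W_0$. The last one has degree $h_0$, the \textsc{Coxeter} number of $W_0$, and the others have smaller degree. We use the following results \cite{Loo74,Bes15}; see \cite{Dou18} for a detailed account.
\begin{itemize}
\item[(F)] Up to a scalar, the discriminant of $W_0$ is $\Delta_0=I_r^r+b_1I_r^{r-1}+\dots+b_r$ with $b_j\in\CC[I_1,\dots,I_{r-1}]$. It is a pure power of a linear polynomial in $I_r$ only when $I_1=\dots=I_{r-1}=0$. A \textsc{Coxeter} element of $W_0$ has $r!\,h_0^r/|W_0|$ reduced reflection factorizations.
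\end{itemize}

\paragraph{Polynomial systems} Let $G_1,\dots,G_n$ be quasi-homogeneous polynomials of degrees $a_j$, in $n$ variables of positive weights $b_j$, whose only common zero is the origin. They define a finite, hence proper and open, map of degree $\prod a_j/b_j$. The quotient by $(G_1,\dots,G_n)$ has \textsc{Hilbert} series $\prod(1-q^{a_j})/(1-q^{b_j})$. If terms of lower degree are added to the $G_j$, this quotient is the associated graded algebra of the new quotient. If terms of higher degree are added, the multiplicity at the origin does not change \cite[\S12]{AGV85}.

We also use the theorem of \textsc{Kushnirenko} and \textsc{Bernstein} \cite{Ber75}.
\begin{itemize}
\item[(K)] Consider $d$ \textsc{Laurent} polynomials in $d$ variables, with exponents in a $d$-dimensional polytope $\Gamma$. Assume that for each proper face of $\Gamma$, their truncations to that face have no common zero in the torus. Then they have $\vol(\Gamma)$ common zeros in the torus, counted with multiplicity.
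\end{itemize}

\section{The \textsc{Lyashko}--\textsc{Looijenga} map in affine type}\label{sec:LL}

\subsection{Invariants and discriminant}

Write $\ex(z)=e^{2\pi\ii z}$. Let $\widehat V=V_\CC\times\CC$, with $W$ acting on the first factor. For $\lambda\in P$ and $d\in\mathbb Q$, put $E_{\lambda,d}(x,s)=\ex((\lambda,x)+ds)$. Let $\mathcal R$ be the span of those $E_{\lambda,d}$ for which $d-(w\lambda,\omega)\in\NN$ for all $w\in W_0$. It is an algebra, graded by $d$. It contains the $W$-invariant functions
\[
y_0=E_{0,1},\qquad y_j=\sum_{\lambda\in W_0\omega_j}E_{\lambda,d_j},\qquad
\Delta=\ex(nhs)\prod_{\alpha\in\Phi^+}\bigl(\ex((\alpha,x))-2+\ex(-(\alpha,x))\bigr).
\]
For $\Delta$ this follows from \eqref{eq:deg}, as its highest weight is $2\sum_j\omega_j$.

\begin{lemma}\label{lem:inv}
We have $\mathcal R^{W_0}=\CC[y_0,\dots,y_r]$, a polynomial ring in which $y_j$ has degree $d_j$. Moreover,
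\[
\Delta|_{y_0=0}=y_k^2\prod_i\operatorname{disc}(F_i),\qquad\text{where }F_i(T)=T^{p_i}+y_{(i,1)}T^{p_i-1}+\dots+y_{(i,p_i-1)}T+y_k .
\]
In particular, up to a nonzero scalar, $\Delta$ is monic of degree $n$ in $y_k$.
\end{lemma}

\begin{proof}
Let $\lambda=\sum a_j\omega_j$ be dominant and $E_{\lambda,d}\in\mathcal R$. The monomial $y_0^{d-(\lambda,\omega)}\prod_jy_j^{a_j}$ is the orbit sum of $E_{\lambda,d}$ plus orbit sums of elements $E_{\mu,d}\in\mathcal R$ with $\mu<\lambda$. This triangularity proves the first claim.

Define the \emph{leading part} of $E_{\lambda,d}$ to be the function $\ex((\lambda,x))$ if $d=(\lambda,\omega)$, and $0$ otherwise. This is a ring homomorphism on $\mathcal R$. It kills $y_0$ and sends $y_j$ to the sum $\bar y_j$ over $W_L\omega_j$. The $\bar y_j$ are algebraically independent, so on invariants it amounts to setting $y_0=0$.

Let $\xi_{i,a}=\ex((\omega_{(i,a)}-\omega_{(i,a-1)},x))$ for $1\le a\le p_i$. By \eqref{eq:arm}, the $i$-th factor of $W_L$ permutes these $p_i$ functions, and $\bar y_{(i,a)}$ is their $a$-th elementary symmetric function. This includes $\bar y_k=\prod_a\xi_{i,a}$. The sum of the positive roots outside $\Phi_L$ is fixed by $W_L$ and pairs with $\omega$ to give $nh$, so it equals $n\omega$. Hence the leading part of $\Delta$ is
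\[
\bar y_k^{\,n}\prod_i\prod_{a<b}\frac{(\xi_{i,a}-\xi_{i,b})^2}{\xi_{i,a}\xi_{i,b}}
=\bar y_k^{\,n}\prod_i\frac{\operatorname{disc}(F_i)}{\bar y_k^{\,p_i-1}} .
\]
Since $\sum_i(p_i-1)=n-2$, this is the stated formula. It shows that $y_k^n$ occurs in $\Delta$, which has degree $nh$.
\end{proof}

\begin{definition}
Let $M=\CC^n$ have coordinates $y_0,\dots,y_r$, and let $e=\partial/\partial y_k$. For $y\in M$, let $\LL(y)$ be the multiset of the $n$ roots of $u\mapsto\Delta(y-ue)$. This defines the \emph{\textsc{Lyashko}--\textsc{Looijenga} map} $\LL:M\to\operatorname{Sym}^n\CC$.
\end{definition}

The elementary symmetric functions of $\LL(y)$ are quasi-homogeneous of degrees $h,2h,\dots,nh$. We have $\LL(y+ue)=\LL(y)+u$. By Lemma \ref{lem:inv}, if $y_0=0$ then $\LL(y)$ consists of $y_k$ twice, together with the critical values of the $F_i$.

\subsection{Monodromy}

Let $\widetilde M=\CC^n$ have coordinates $(s,y_1,\dots,y_r)$. It is the universal cover of $\{y_0\ne0\}\subset M$, through $y_0=\ex(s)$, and we keep the same names for pullbacks. The natural map $\pr:\widehat V\to\widetilde M$ is the quotient by $W$, because the orbit sums of the $\omega_j$ are coordinates on $V_\CC/W$ \cite[VI, \S3.4]{Bou68}. It is a $W$-covering outside $\{\Delta=0\}$.

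The map $\hat\tau(x,s)=(x+\omega,s-1)$ fixes $\mathcal R$ pointwise and induces a generator of the deck group of $\widetilde M$. The flow $\varrho_t(x,s)=(x,s+t)$ multiplies $y_j$ by $\ex(d_jt)$ and $\LL$ by $\ex(ht)$.

Let $\Omega\subset\widetilde M$ be the set of points $a$ such that $\LL(a)$ lies in the open right half-plane. It meets each line $a+\CC e$ in a half-plane that varies continuously, so it is contractible. It also avoids $\{\Delta=0\}$. Choose a continuous section $\sigma$ of $\pr$ over $\Omega$.

Let $a\in\widetilde M$, and let $\gamma$ be a loop in $\CC\setminus\LL(a)$ based at a very negative real number $-K$. Lift the loop $a-\gamma e$ to $\widehat V$, starting at $\sigma(a+Ke)$. The lift ends at $\mon_a(\gamma)\,\sigma(a+Ke)$ for a unique $\mon_a(\gamma)\in W$. The map $\mon_a$ is a homomorphism, and it has two evident properties.
\begin{itemize}
\item[(M1)] The element $\mon_a(\gamma)$ is constant when $a$ and $\gamma$ vary continuously with $\gamma$ avoiding $\LL(a)$.
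\item[(M2)] Suppose that $\gamma$ follows a path towards a point $z$, turns once around $z$, and returns. Then the lift of that path ends at a point of $\widehat V$ fixed by $\mon_a(\gamma)$. In particular $\mon_a(\gamma)$ has finite order.
\end{itemize}
Let $\gamma_\infty$ be the counterclockwise circle of radius $K$.

\begin{lemma}\label{lem:infty}
The section $\sigma$ can be chosen so that $\mon_a(\gamma_\infty)=c$ and $\mon_{\hat\tau a}=\tau\circ\mon_a$ for all $a\in\widetilde M$.
\end{lemma}

\begin{proof}
Let $x'\in\omega^\perp_\CC$ and $z=\ex(-\zeta)$. The function $y_j(x'+\zeta\omega,-\zeta)$ is holomorphic in $x'$ and polynomial in $z$, with value $\bar y_j(x')$ at $z=0$.

Let $j\ne k$ with $j\geq1$. The function $\bar y_j$ is invariant under $c$, and translation by $\omega/h$ multiplies it by $\ex(d_j/h)\ne1$. By \eqref{eq:axis}, $\bar y_j(x^0)=0$. As $\bar y_k(x^0)=1$, the numbers $-\xi_{i,a}(x^0)$ are the roots of $T^{p_i}+1$, which are distinct. Hence the $\bar y_j$ with $j\ne k$ are local coordinates on $\omega^\perp_\CC$ at $x^0$.

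By the implicit function theorem, for $\operatorname{Im}\zeta\ll0$ there is a unique $x'(z)$ near $x^0$ such that these $y_j$ all vanish at $x(\zeta)=x'(z)+\zeta\omega$. Uniqueness and \eqref{eq:axis} give
\[
x(\zeta+1)=x(\zeta)+\omega,\qquad c\,x(\zeta)=x(\zeta+1/h).
\]
Moreover $y_k(x(\zeta),s)=\ex(h(\zeta+s))(1+o(1))$ as $\operatorname{Im}\zeta\to-\infty$.

Fix a large $K'$, and put $p_t=(x(t-\ii K'),-t)$ for $t\in\RR$. At $p_t$ we have $|y_0|=1$, the ratio $y_k/e^{2\pi hK'}$ is close to $1$, and the other coordinates vanish. So this curve lies over $\Omega$. Let $\sigma$ be the section containing it. Since $\hat\tau p_0=p_1$, the section commutes with $\hat\tau$, which gives the second claim.

The path $(x(t-\ii K'),0)$, for $0\le t\le1/h$, joins $p_0$ to $cp_0$. It projects to a large loop in a line of direction $e$, winding once counterclockwise. This proves the first claim for one point $a$, and hence for all $a$ by (M1).
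\end{proof}

\begin{proposition}\label{prop:finite}
The map $\LL$ is finite, of degree $n!\,h^n/\prod_{j=0}^rd_j$.
\end{proposition}

\begin{proof}
By quasi-homogeneity, it suffices to show that $\LL(y)=\{0,\dots,0\}$ forces $y=0$. If $y_0\ne0$, then $c$ would have finite order by (M2) and Lemma \ref{lem:infty}. So $y_0=0$. Then $y_k=0$ and all critical values of each $F_i$ vanish. A polynomial with this property has a single root. Since $F_i(0)=y_k=0$, we get $F_i=T^{p_i}$.
\end{proof}

\subsection{An operator on vector fields}

Equip $\widehat V$ with the constant, nondegenerate, $W$-invariant bilinear form whose dual satisfies
\[
\langle dE_{\lambda,d},dE_{\lambda',d'}\rangle=\bigl((\lambda,\lambda')-dd'/h\bigr)E_{\lambda+\lambda',d+d'} .
\]
Put $\vartheta_0=dy_0/y_0$ and $\vartheta_j=dy_j$ for $j\ge1$. Let $\mathcal T$ be the free $\CC[y]$-module of vector fields with the dual basis $y_0\partial_0,\partial_1,\dots,\partial_r$. The entries $g_{ij}=\langle\vartheta_i,\vartheta_j\rangle$ lie in $\CC[y]$. The $j$-th column of $g$, viewed in $\mathcal T$, is the image under $\pr$ of the $W$-invariant field on $\widehat V$ dual to $\vartheta_j$.

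\begin{lemma}\label{lem:U}
There is an endomorphism $U$ of $\mathcal T$, with the same image as $g$, such that $U(y-ue)=U(y)-u$ and the spectrum of $U(y)$ is $\LL(y)$. If $p\in\widehat V$ has stabilizer $W_X$, then $0$ has multiplicity at least $\operatorname{codim}X$ in $\LL(\pr p)$.
\end{lemma}

\begin{proof}
We first check that $g$ has degree at most one in $y_k$. We have $g_{00}=-1/h$ and $g_{0j}=-d_jy_j/h$. For $i,j\ge1$, the degree $d_i+d_j$ of $g_{ij}$ is less than $2h$ unless $i=j=k$. The leading part of $g_{kk}$ is $((\omega,\omega)-h)\bar y_k^2=0$, so $g_{kk}$ has no term $y_k^2$. Thus $g=y_k\eta+g'$ with $\eta$ and $g'$ independent of $y_k$.

The Jacobian of the orbit sums of the $\omega_j$ is anti-invariant with highest weight $\sum_j\omega_j$. It is therefore a nonzero multiple of the \textsc{Weyl} denominator. Hence $\det g$ is a nonzero multiple of $\Delta$, and $\det\eta$ is a nonzero constant by Lemma \ref{lem:inv}. We take $U=g\eta^{-1}$.

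Invariant vector fields at $p$ are tangent to $X_\CC\times\CC$. So $U(\pr p)$ has corank at least $\operatorname{codim}X$.
\end{proof}

For a polynomial $f\in\CC[u]$, define the polynomial vector field
\[
\Theta_f=f(U)\,e\in\mathcal T .
\]
If $f(0)=0$, it lies in the image of $g$. It then lifts to a $W$-invariant field $\widehat\Theta_f$ on $\widehat V$, whose components in a constant frame belong to $\mathcal R$.

\begin{proposition}\label{prop:etale}
Near a point where $\LL$ consists of $n$ distinct numbers $u_1,\dots,u_n$, these numbers are local coordinates on $M$, and $\Theta_f(u_i)=f(u_i)$. In particular, $\LL$ is a covering over the space of configurations of $n$ distinct points.
\end{proposition}

\begin{proof}
Such a point $y$ has $y_0\ne0$. The $u_i$ are holomorphic near $y$ and satisfy $du_i(e)=1$. The level set of $u_i$ through $y$ is locally the translate of $\{\Delta=0\}$ by $u_i(y)e$.

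Invariant fields on $\widehat V$ are tangent to the mirrors. So the image of $U(y)-u_i=U(y-u_ie)$ is tangent to $\{\Delta=0\}$ at $y-u_ie$. Therefore $du_i\circ U=u_i\,du_i$. The $du_i$ are nonzero eigenvectors for distinct eigenvalues, so they are independent. Finally $du_i(f(U)e)=f(u_i)$.
\end{proof}

\section{The trivialization theorem}\label{sec:triv}

\subsection{Labels}

Let $Z=\{z_0,\dots,z_m\}\subset\CC$. A \emph{distinguished system} for $Z$ consists of small disjoint discs $D_i$ centred at the $z_i$ and of simple paths from $-K$ to these discs, disjoint except at $-K$. They are numbered so that the corresponding counterclockwise loops satisfy $\gamma_0\cdots\gamma_m=\gamma_\infty$.

Consider the open set of points $y\in M$ such that $\LL(y)$ lies in the interiors of the discs. If $y_0\ne0$, choose a lift $a\in\widetilde M$ and form the tuple $(\mon_a(\gamma_0),\dots,\mon_a(\gamma_m))$. By Lemma \ref{lem:infty}, its product is $c$ and its class modulo $\tau$ depends only on $y$. We call this class the \emph{label} of $y$.

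The label is locally constant by (M1). A ball minus a complex hyperplane is connected, so the label extends to a locally constant function across $\{y_0=0\}$. A small loop around this hyperplane lifts to a path from $a$ to $\hat\tau^{\pm1}a$. Hence \emph{the label of a point with $y_0=0$ is a tuple fixed by $\tau$}.

Suppose that $y_0\neq0$ and that $z_i$ is a simple root. By Lemma \ref{lem:U}, the point $a-z_ie$ is the image of a point lying on exactly one mirror, and the line meets $\{\Delta=0\}$ transversally there. So $\mon_a(\gamma_i)$ is a reflection. In general we perturb $y$ until all roots are simple. If $D_i$ contains $n_i$ roots, the $i$-th factor is then a product of $n_i$ reflections. As $\sum n_i=n=l_R(c)$, this factor has length $n_i$. So labels belong to $\NC^{(m)}(W,c)/\tau$.

\begin{theorem}[Trivialization]\label{thm:triv}
For any finite set $Z=\{z_0,\dots,z_m\}$ with a distinguished system, the label is a bijection
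\[
\{y\in M\mid \LL(y)\text{ is supported in }Z\}\longrightarrow\NC^{(m)}(W,c)/\tau .
\]
The points with $y_0\ne0$ correspond to $\Ell^{(m)}/\tau$. All factorizations outside $\Ell^{(m)}$ are fixed by $\tau$.
\end{theorem}

The last two assertions follow from the first. Indeed, a point with $y_0\ne0$ has its label in $\Ell^{(m)}/\tau$ by (M2). A point with $y_0=0$ has a $\tau$-fixed label, which is not in $\Ell^{(m)}$ by Lemma \ref{lem:free}.

\subsection{Generic fibres}

We first study one special fibre. Write $c=tc_0$, where $t=t_{\alpha_k}s_k$ is a reflection and $c_0=s_kc_L$ is a \textsc{Coxeter} element of $W_0$. Fix a distinguished system for $z_0\ne0$ and $z_1=0$.

\begin{lemma}\label{lem:special}
At most one point $y^*$ with $\LL(y^*)=\{z_0,0,\dots,0\}$ has label $(t,c_0)$. The local degree of $\LL$ at such a point is $r!\,h_0^r/|W_0|$.
\end{lemma}

\begin{proof}
Since $(t,c_0)\in\Ell^{(1)}$, we have $y_0^*\ne0$. Choose the lift $a^*$ whose tuple is exactly $(t,c_0)$. By (M2), $a^*=\pr(x,s^*)$ for a point $x$ fixed by $c_0$, so $x=0$. The equation $\LL(a^*)=\ex(hs^*)\LL(\pr(0,0))$ then determines $s^*$ modulo $\frac1h\ZZ$. The flow $\varrho_{1/h}$ rotates the configuration by a full turn, so by (M1) it conjugates the tuple by $c^{-1}$. By Lemma \ref{lem:free}, $s^*$ is unique.

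Near $a^*$, let $u_0$ be the root close to $z_0$. Let $\sigma_1,\dots,\sigma_r$ be the elementary symmetric functions of the other roots. The local degree is the colength of the ideal $(u_0-z_0,\sigma_1,\dots,\sigma_r)$. The flow multiplies each $\sigma_j$ by a scalar, and $\partial_su_0\ne0$. So the local degree is also the colength of $(\sigma_1,\dots,\sigma_r)$ on the slice $s=s^*$.

On this slice, the basic invariants $I_1,\dots,I_r$ are local coordinates, and $\Delta$ is a unit times $\Delta_0$. The field $e$ is tangent to the slice. Every monomial of $\Delta_0$ other than $I_r^r$ has ordinary degree greater than $r$. Since $\Delta$ vanishes to order exactly $r$ along the line $a^*+\CC e$, the number $\beta=e(I_r)(a^*)$ is nonzero.

Now rescale $I_j$ by $\epsilon^{\deg I_j}$ and $u$ by $\epsilon^{h_0}$. As $\epsilon\to0$, the field $\epsilon^{h_0}e$ converges to $\beta\,\partial/\partial I_r$ in the rescaled coordinates, because $\deg I_j<h_0$ for $j<r$. The rescaled small roots thus converge to the roots of $u\mapsto\Delta_0(I_1,\dots,I_{r-1},I_r-\beta u)$. So $\sigma_j$ is the $j$-th elementary symmetric function of these limiting roots, which has degree $jh_0$, plus terms of higher degree. By (F), these initial forms vanish simultaneously only at the origin. The colength is therefore $\prod_j(jh_0/\deg I_j)=r!\,h_0^r/|W_0|$.
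\end{proof}

\begin{proposition}\label{prop:generic}
If $C$ consists of $n$ distinct points, the label is a bijection $\LL^{-1}(C)\to\Red(c)/\tau$.
\end{proposition}

\begin{proof}
The braid group acts on $\LL^{-1}(C)$ by the monodromy of the covering. By (M1), the label carries this action to the \textsc{Hurwitz} action. By (H), the label is surjective and all its fibres have the same size $\delta\geq1$. Transport along paths shows that $\delta$ does not depend on $C$ or on the distinguished system.

Take $C$ close to $\{z_0,0,\dots,0\}$, with a distinguished system refining the one fixed above. Consider the labels $(t,t_1,\dots,t_r)$, where $(t_1,\dots,t_r)$ is a reduced reflection factorization of $c_0$ in $W_0$. By (F) and Lemma \ref{lem:free}, they give $r!\,h_0^r/|W_0|$ distinct classes modulo $\tau$.

Since $\LL$ is proper, every point of $\LL^{-1}(C)$ is close to a point over $\{z_0,0,\dots,0\}$. The label of that point is obtained by multiplying the last $r$ reflections. So all points carrying one of the labels under consideration are close to $y^*$. By Lemma \ref{lem:special}, there are at most $r!\,h_0^r/|W_0|$ such points. Hence $\delta=1$.
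\end{proof}

\subsection{Arbitrary fibres}

\begin{proof}[Proof of Theorem \ref{thm:triv}]
Let $\bw=(w_0,\dots,w_m)\in\NC^{(m)}(W,c)$, and refine it to an element of $\Red(c)$. Take configurations of distinct points, with $l_R(w_i)$ points in $D_i$ converging to $z_i$, and distinguished systems refining the given one. By Proposition \ref{prop:generic}, there are points over these configurations carrying the refined label. By properness they have a limit point, and its label is $\bw$. This proves surjectivity.

Suppose now that $y\ne y'$ both have label $\bw$. The multiplicity of $z_i$ is $l_R(w_i)$ for both, so $\LL(y)=\LL(y')$. Choose disjoint open neighbourhoods of the finitely many points of this fibre. Let $\mathcal U$ be the set of multisets with $l_R(w_i)$ points in $D_i$ for each $i$. After shrinking the discs, $\LL^{-1}(\mathcal U)$ lies in the union of these neighbourhoods.

Since $\LL$ is open, there are points $b$ near $y$ and $b'$ near $y'$ over the same configuration of distinct points in $\mathcal U$. Their labels are represented by two refinements of $\bw$. By (H), applied to each $w_i$, these refinements differ by \textsc{Hurwitz} moves within the blocks. Such moves are realized by a loop of configurations in $\mathcal U$. The lift of this loop starting at $b$ stays in the neighbourhood of $y$. It ends at a point with the same label as $b'$, which is $b'$ by Proposition \ref{prop:generic}. This is a contradiction.
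\end{proof}

Propositions \ref{prop:finite} and \ref{prop:generic} also give $|\Red(c)/\tau|=n!\,h^n/\prod_jd_j$. In simply laced types, this is the number found in \cite{OST23}.

\section{Enumeration and cyclic sieving}\label{sec:count}

\subsection{Zeros of the vector fields}

A zero of a vector field is \emph{simple} if the linear part of the field at that point is invertible.

\begin{proposition}\label{prop:zeros}
The field $\Theta_f$ vanishes at $y\in M$ if and only if $f$ vanishes on $\LL(y)$. If $f$ has no multiple root, all the zeros of $\Theta_f$ are simple. When $f(0)=0$, the same statements hold for $\widehat\Theta_f$ on $\widehat V$.
\end{proposition}

\begin{proof}
Let $\Theta$ be either of the two fields. By Proposition \ref{prop:etale} and density, $\LL$ maps $\Theta$ to the field $\Xi=\sum_if(u_i)\,\partial/\partial u_i$ on $\operatorname{Sym}^n\CC$. The first $n$ power sums are coordinates on this space. So $\Xi$ vanishes if and only if $\sum_if(u_i)u_i^{j-1}=0$ for $1\le j\le n$. By the \textsc{Vandermonde} determinant, this means that every $f(u_i)$ is zero.

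If $\Theta$ vanishes at a point, then $\Xi$ vanishes at its image. Conversely, if $\Xi$ vanishes at the image, the integral curve of $\Theta$ through the point stays in a fibre of $\LL$. The fibres are discrete, so this curve is constant.

Now assume that $f$ has no multiple root, and consider a zero of $\Theta$ at which the root $z$ of $f$ has multiplicity $n_z$ in $\LL$. Near $z$, choose a local coordinate $\ell_z$ that vanishes at $z$ and satisfies $f\,\ell_z'=f'(z)\,\ell_z$. It exists because $f'(z)/f(u)$ has a simple pole with residue $1$. The $n$ germs
\[
G_{z,j}=\sum_{u_i\text{ near }z}\ell_z(u_i)^j\qquad(1\le j\le n_z)
\]
are holomorphic and satisfy $\Theta G_{z,j}=jf'(z)G_{z,j}$, with nonzero eigenvalues. Their common zero is isolated. So they generate an ideal $J$ of finite colength in the local ring $(\mathcal O,\mathfrak m)$.

Fix $\nu>\dim\mathcal O/J$. The derivation $\Theta$ acts on $\mathcal O/\mathfrak m^\nu$, and its generalized eigenspaces form a grading of this algebra. Choose homogeneous generators $x_1,\dots,x_n$ of the maximal ideal. If the zero is not simple, one of them, say $x_1$, has eigenvalue $0$. No power of $x_1$ can then occur in any $G_{z,j}$, so $J\subset(x_2,\dots,x_n)$ modulo $\mathfrak m^\nu$. This gives $\dim\mathcal O/J\ge\nu$, a contradiction.
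\end{proof}

\subsection{Proof of the product formulas}

\thmcatalan*

\begin{proof}
Let $f$ be monic of degree $m+1$, without multiple roots. By Theorem \ref{thm:triv} and Proposition \ref{prop:zeros}, the polynomials $\Theta_f(y_0),\dots,\Theta_f(y_r)$ define a reduced finite scheme whose points are in bijection with $\NC^{(m)}(W,c)/\tau$.

By Proposition \ref{prop:etale}, the polynomial $\Theta_{u^b}(y_j)$ is quasi-homogeneous of degree $(b-1)h+d_j$. So $\Theta_f(y_j)$ is the sum of $\Theta_{u^{m+1}}(y_j)$, of degree $mh+d_j$, and terms of lower degree. By Propositions \ref{prop:finite} and \ref{prop:zeros}, the field $\Theta_{u^{m+1}}$ vanishes only at the origin. The number of zeros of $\Theta_f$ is therefore $\prod_{j=0}^r(mh+d_j)/d_j=(mh+1)H$.

All these fields are tangent to $\{y_0=0\}$, so the zeros of the restriction of $\Theta_f$ to this hyperplane are again simple. The same count shows that there are $H$ of them. By Theorem \ref{thm:triv}, they correspond to the factorizations outside $\Ell^{(m)}$, and these are fixed by $\tau$. Hence $|\Ell^{(m)}/\tau|=mhH$.

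Finally, $\tau$ and conjugation by $c$ act freely on $\Ell^{(m)}$, and $c^{\bar h}=t_{N\omega}$. The number of orbits under conjugation by $c$ is thus $N\cdot mhH/\bar h=mH$.
\end{proof}

For the rotations we use two particular polynomials:
\[
f_\psi=u^{m+1}-\varepsilon,\qquad f_\varphi=u(u^m-\varepsilon).
\]
In each case $|\varepsilon|=1$, and $\varepsilon$ is chosen so that no root is a negative real number. We list the nonzero roots clockwise, starting from the negative real axis. They are $z_0,\dots,z_m$ for $f_\psi$. They are $z_1,\dots,z_m$ for $f_\varphi$, and then $z_0=0$. The path to a nonzero root runs clockwise along the circle of radius $K$ and then radially inwards. The path to $0$ is the segment $[-K,0]$. These are distinguished systems.

\begin{lemma}\label{lem:rot}
On the zeros of $\Theta_{f_\psi}$ in $\widetilde M$, the map $\varrho_{-1/((m+1)h)}$ acts on tuples as $\psi$. On the zeros of $\Theta_{f_\varphi}$, the map $\varrho_{-1/(mh)}$ acts as $\varphi$. The same holds for labels of zeros in $M$.
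\end{lemma}

\begin{proof}
In both cases, the flow rotates the nonzero roots clockwise by one step. We transport the loops with them and apply (M1). Let $(w_i')$ be the new tuple, and let $z_b$ be the first nonzero root. For $b\le i<m$, the loop $\gamma_i$ becomes $\gamma_{i+1}$. The loop $\gamma_m$ becomes $\gamma_\infty^{-1}\gamma_b\gamma_\infty$. So $w'_{i+1}=w_i$ for $b\le i<m$, and $w_b'=cw_mc^{-1}=v$. When $b=1$, the relation $w'_0\cdots w_m'=c$ gives $w_0'=vw_0v^{-1}$. The argument also applies to points close to a zero, so it extends to the zeros with $y_0=0$.
\end{proof}

\thmsieving*

\begin{proof}
Take $f=f_\psi$ and $\zeta=\ex(1/((m+1)\bar h))$, or $f=f_\varphi$ and $\zeta=\ex(1/(m\bar h))$. By Lemma \ref{lem:rot}, the rotation acts on the zeros of $\Theta_f$ by $y_j\mapsto\zeta^{-\bar d_j}y_j$.

The algebra $A=\CC[y]/(\Theta_f(y_0),\dots,\Theta_f(y_r))$ is the algebra of functions on this finite set. The number of fixed points of the $b$-th power of the rotation is therefore its trace on $A$. Give $y_j$ the degree $\bar d_j$. The action preserves the filtration by degree, so the trace can be computed on the associated graded algebra. This algebra is the complete intersection defined by $\Theta_{u^{m+1}}$, whose \textsc{Hilbert} series is $\Cat^{(m)}(q)$. The trace is $\Cat^{(m)}(\zeta^b)$.
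\end{proof}

By \eqref{eq:deg}, the number $H$ has the explicit form
\[
H=(m+1)\prod_i\binom{(m+1)p_i-1}{p_i-1}.
\]

\begin{example}
In type $\widetilde A_1$ we have $\Delta=y_1^2-4y_0$. For $f=u^2-u$, we find $\Theta_f=2y_0(2y_1-1)\,\partial_0+(y_1^2+4y_0-y_1)\,\partial_1$. Its zeros are $(0,0)$, $(0,1)$ and $(1/16,1/2)$. The first two correspond to the noncrossing partitions $c$ and $1$. The third corresponds to the single $\tau$-orbit of reflections.
\end{example}

\begin{example}
In type $\widetilde E_8$ we have $h=30$, and the degrees are $1,6,10,12,15,18,20,24,30$. For $m=1$ we get $H=7560$. The remaining noncrossing partitions form $226800$ translation classes, in agreement with the computer enumeration reported in \cite{McC18}.
\end{example}

\begin{example}
In the affine symmetric group, let $c$ have cycles of lengths $p=|L_c|$ and $q=|R_c|$, in the notation of \cite{AY26}. The bijections of that paper transport $\tau$ to $c$-sortable biclosed sets and to cyclic $c$-noncrossing arc diagrams. Each of these families has $\frac{p+q+pq}{2(p+q)}\binom{2p}{p}\binom{2q}{q}$ orbits. This is half the number of annular noncrossing partitions of type $B$ found in \cite{GNO11}.
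\end{example}

\section{Parking spaces}\label{sec:park}

We adapt the definition given for finite groups in \cite{ARR15,Rho14}. For $w$ of finite order, write $W_w$ for the pointwise stabilizer of $V^w$.

\begin{definition}\label{def:park}
Let $\Park^{(m)}$ be the set of pairs $(uW_{w_0},\bw)$, where $\bw\in\Ell^{(m)}$ and $u\in W$. The group $W$ acts by left multiplication on the coset. The rotation acts by
\[
\varphi(uW_{w_0},\bw)=(uv^{-1}W_{vw_0v^{-1}},\varphi\bw),\qquad v=cw_mc^{-1}.
\]
\end{definition}

\subsection{Parking functions as zeros of a vector field}

\begin{proposition}\label{prop:park}
There is a $W$-equivariant bijection from $\Park^{(m)}$ to the zero set of $\widehat\Theta_{f_\varphi}$ in $\widehat V$. It carries $\varphi$ to $\varrho_{-1/(mh)}$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:triv} and Lemma \ref{lem:free}, each $\bw\in\Ell^{(m)}$ is the tuple of a unique zero $a\in\widetilde M$ of $\Theta_{f_\varphi}$. Let $p(\bw)\in\pr^{-1}(a)$ be the endpoint of the lift of the segment $[-K,0]$, and let $W_X$ be its stabilizer.

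By (M2), we have $X\subset V^{w_0}$. By Lemma \ref{lem:U}, $\operatorname{codim}X\le l_R(w_0)=\operatorname{codim}V^{w_0}$. So $W_X=W_{w_0}$. Hence $(uW_{w_0},\bw)\mapsto u\,p(\bw)$ is a $W$-equivariant bijection onto the zero set.

Under the flow, the segment becomes the path that runs clockwise through the angle $2\pi/m$ and then radially to $0$. This path is homotopic to $\gamma_1^{-1}$ followed by the segment. The monodromy of $\gamma_1$ at the new point is $v$. Therefore $\varrho_{-1/(mh)}\,p(\bw)=v^{-1}p(\varphi\bw)$.
\end{proof}

By Proposition \ref{prop:etale}, $D=\widehat\Theta_u$ is the constant field $(2\pi\ii h)^{-1}\partial_s$. The components of $\widehat\Theta_{u^{m+1}}$ lie in $\mathcal R$ and have degree $mh$. We can thus write
\[
\widehat\Theta_{u^{m+1}}=\ex(mhs)\bigl(\theta(x)+\kappa(x)D\bigr).
\]
Here $\theta$ is a $W$-invariant vector field on $V_\CC$ and $\kappa$ is a function. Both are trigonometric polynomials with exponents in $P\cap m\Pi$.

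\begin{lemma}\label{lem:faces}
For any nonzero $\nu\in V$, the truncation of $\theta$ to the face of $m\Pi$ maximizing $(\,\cdot\,,\nu)$ has no zero in $V_\CC$.
\end{lemma}

\begin{proof}
Suppose that it vanishes at $x$. Let $\mu=h^{-1}\max_{\lambda\in\Pi}(\lambda,\nu)>0$, and consider the ray $p_t=(x-\ii t\nu,\ii t\mu)$. We have
\[
E_{\lambda,d}(p_t)=\ex((\lambda,x))\,e^{2\pi t((\lambda,\nu)-d\mu)} .
\]
If $E_{\lambda,d}\in\mathcal R$, then $\lambda\in(d/h)\Pi$, and so $(\lambda,\nu)\le d\mu$. Every element of $\mathcal R$ therefore has a limit as $t\to+\infty$. In particular $y(p_t)$ tends to a point $y^*\in M$, and $y_0^*=0$.

We claim that $y^*\ne0$. Let $\lambda\in P$ be a positive multiple of a vertex of $\Pi$ maximizing $(\,\cdot\,,\nu)$, and let $d=\max_w(w\lambda,\omega)$. Then $E_{\lambda,d}$ is a nonzero constant along the ray. It is a root of $\prod_{\lambda'\in W_0\lambda}(T-E_{\lambda',d})$, whose nonleading coefficients are polynomials in $y$ without constant term. This proves the claim.

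By assumption, $\ex(mhs)\theta$ tends to $0$ along the ray. Let $b$ be the limit of $\ex(mhs)\kappa$, and put $f=u^{m+1}-bu$. Then $\widehat\Theta_f$ tends to $0$. The forms $\vartheta_j$ have components in $\mathcal R$, so they stay bounded. Hence all coefficients of $\Theta_f$ in the basis $y_0\partial_0,\partial_1,\dots,\partial_r$ vanish at $y^*$.

If $b=0$, Propositions \ref{prop:finite} and \ref{prop:zeros} give $y^*=0$, which is false. If $b\ne0$, then $f$ has no multiple root. But $\Theta_f(y_0)$ is the product of $y_0$ and a polynomial vanishing at $y^*$. So the zero $y^*$ is not simple, contrary to Proposition \ref{prop:zeros}.
\end{proof}

\subsection{Counting by parabolic type}

\thmparking*

\begin{proof}
The zeros of $\widehat\Theta_{f_\varphi}$ are the solutions of $\theta(x)=0$ and $\ex(mhs)\kappa(x)=\varepsilon$. The field $\widehat\Theta_{u^{m+1}}$ has no zero on $\widehat V$, so $\kappa$ does not vanish at the zeros of $\theta$. Each zero of $\theta$ thus gives exactly one orbit of $\varrho_{-1/(mh)}$. By Proposition \ref{prop:park}, the zeros of $\theta$ form a $W$-set isomorphic to $\Park^{(m)}/\varphi$. They are simple, because the linear part of $\widehat\Theta_{f_\varphi}$ is invertible and block triangular.

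The zeros fixed by $W_X$ are those lying in $X_\CC$. The field $\theta$ is tangent to $X_\CC$, so its restriction has simple zeros. The components of this restriction are $\dim X$ \textsc{Laurent} polynomials on the torus $X_\CC/Q_X$, with exponents in $m\Pi_X$. Lemma \ref{lem:faces}, applied to the vectors $\nu$ parallel to $X$, shows that the hypothesis of (K) holds. The number of zeros on this torus is therefore $m^{\dim X}\vol(\Pi_X)$.

Finally, $\Pi$ is the union of $|W_0|$ copies of the simplex with vertices $0$ and $(h/d_j)\,\omega_j$. So $\vol(\Pi)=|W_0|\prod_{j=1}^rh/d_j$.
\end{proof}

The images of the flats in $V/Q^\vee$ form a finite poset under reverse inclusion. We denote its \textsc{M\"obius} function by $\mu$, and the setwise stabilizer of $X$ by $N_W(X)$.

\begin{corollary}[Affine \textsc{Kreweras} numbers]
The number of $\varphi$-orbits of factorizations $\bw\in\Ell^{(m)}$ such that $V^{w_0}$ is $W$-conjugate to $X$ is
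\[
\frac{1}{[N_W(X):W_XQ_X]}\sum_{Y}\mu(X,Y)\,m^{\dim Y}\vol(\Pi_Y),
\]
where $Y$ runs over the images of the flats contained in $X$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:C} and \textsc{M\"obius} inversion, the sum counts the zeros of $\theta$ with stabilizer exactly $W_X$, modulo $Q_X$. The group $N_W(X)/W_XQ_X$ acts freely on this set. Its orbits are the $W$-orbits of type $X$ in $\Park^{(m)}/\varphi$, and these are the $\varphi$-orbits in the statement.
\end{proof}

\subsection*{Remarks and questions}

\subparagraph*{Use of the classification} Beyond the quoted results, the arguments never distinguish types. The list of root systems enters only in Lemma \ref{lem:normal}, through the known horizontal root systems.

\subparagraph*{Bijections} By Theorem \ref{thm:A}, the $\varphi$-orbits in $\Ell^{(m)}$ are as numerous as the factorizations having a factor of infinite order, since $\varphi^m$ is conjugation by $c$. Our proof gives no combinatorial bijection between these two sets, and it would be interesting to find one.

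\subparagraph*{Sortable biclosed sets} We have not addressed the question, raised in \cite{AY26}, of defining $c$-sortable biclosed sets uniformly. Already in type $\widetilde A$, one can ask for a statistic on these sets, modulo $\tau$, whose generating function is $\Cat^{(1)}(q)$.

\end{document}
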